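# The twisted Hochschild homology of quantum flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Hochschild homology of every quantum flag manifold, in every degree and weight, for every twist by a positive element of the torus. The answer is given by the cohomology of explicit complex varieties and does not depend on $q$. For the modular twist $\theta$, the weight-zero part is the cohomology of reduced double Bruhat cells. The group $HH_2^\theta(\mathbb C_q[G/T])$ was known to have dimension at least $\operatorname{rank}\mathfrak g$. We show that its dimension is at least $|W|-1$, and that it is infinite except in types $A_1,A_2,B_2,G_2,B_3$.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra, with simply connected group $G$, roots $\Phi$, simple roots $\Pi$ and Weyl group $W$. Let $\mathsf Q\subset\mathsf P$ be the root and weight lattices. Put $\mathfrak a=\mathbb R\otimes\mathsf P$, and write $W_c$ for the stabilizer of $c\in\mathfrak a$.

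Fix $q>0$ with $q\ne1$. Let $U=U_q(\mathfrak g)$, generated by $E_i,F_i$ and $K_\nu$ $(\nu\in\mathsf P)$, with the conventions of [M1]:
$$\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i,\qquad S^2=\operatorname{Ad}K_{2\rho}.$$
Finite-dimensional modules are of type 1, and $A=\mathbb C_q[G]$ is the algebra of their matrix coefficients. For $J\subset\Pi$, the quantum flag manifold $A_J=\mathbb C_q[G/L_J]$ is the algebra of invariants of the left action of the Levi subalgebra $U_q(\mathfrak l_J)$ on $A$. Thus $A_\emptyset=\mathbb C_q[G/T]$.

For $\lambda\in\mathfrak a$ put $\sigma_\lambda(x)=x\triangleleft K_\lambda$ and
$$HH_n^\lambda(A_J)=H_n(A_J,{}_{\sigma_\lambda}A_J).$$
The last face of the Hochschild complex is $x_0\otimes\dots\otimes x_n\mapsto\sigma_\lambda(x_n)x_0\otimes\dots\otimes x_{n-1}$. The right torus action splits the homology into weight spaces $HH_n^\lambda(A_J)_\mu$, $\mu\in\mathsf Q$. The modular automorphism $\theta(x)=K_{2\rho}\triangleright x\triangleleft K_{2\rho}$ restricts to $\sigma_{2\rho}$ on $A_J$.

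### Previous results

The quantum 2-sphere was treated by Masuda, Nakagami and Watanabe [MNW] and, with twists, by Hadfield [H]. Matassa proved that $\dim HH_2^\theta(A_\emptyset)\ge\operatorname{rank}\mathfrak g$ [M1], and later that $HH_2^\theta(A_J)\ne0$ for all $J\neq\Pi$ [M2]. The latter paper records that $HH^\theta_\bullet(A_J)$ is not known in general. I know of no stronger proved result.

### New results

For a complex variety $Y$, let $\operatorname{Gr}_j$ denote the graded pieces of Deligne's weight filtration, and put
$$h_n(Y)=\sum_j\dim\operatorname{Gr}_jH_c^{j+n}(Y,\mathbb C).$$
Then $h_n(Y\times\mathbb A^1)=h_n(Y)$. For smooth $Y$, Poincaré duality gives
$$h_n(Y)=\sum_j\dim\operatorname{Gr}_jH^{j-n}(Y).\tag{1}$$

Given $\lambda\in\mathfrak a$ and $\mu\in\mathsf Q$, put
$$a=(\lambda+\mu)/2,\qquad b=(\lambda-\mu)/2.$$
When $b\in Wa$, we use the following data.

* $\Phi'=\{\alpha\in\Phi:(a,\alpha^\vee)\in\mathbb Z\}$, with positive roots $\Phi'^+=\Phi'\cap\Phi^+$. Its Weyl group is $W'=\{w:wa-a\in\mathsf Q\}$ [Ja], so $b\in W'a$.
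* $\xi\in W'a$ is the *antidominant* element, meaning that $(\xi,\alpha)\le0$ for all $\alpha\in\Phi'^+$. The elements $u,v\in W'$ are the shortest ones with $a=u\xi$ and $b=v\xi$.
* $G'$ is the connected reductive group with character lattice $\mathsf P$ and roots $\Phi'$. It has opposite Borel subgroups $B=TN$ and $B^-=TN^-$, and $P\supset B$ is the parabolic subgroup with Weyl group $W_\xi$.
* Each $c\in W\xi$ is uniquely $yz\xi$ with $y\Phi'^+\subset\Phi^+$ and $z\in W'/W_\xi$. We write $z=z(c)$.

For $z\in W'/W_\xi$ define
$$Y_z=\{(Tg,x,x')\in (T\backslash G')\times (BuP/P)\times (BvP/P)\ :\ gx\in B^-zP/P,\ \ gx'=zP\}.$$

**Theorem A.** *If $b\notin Wa$, then $HH_\bullet^\lambda(A_J)_\mu=0$. If $b\in Wa$, then for every $n$*
$$\dim HH_n^\lambda(A_J)_\mu=\sum_c\frac{h_n(Y_{z(c)})}{|W_J\cap W_c|},$$
*where $c$ runs over the elements of $W\xi$ with $(c,\alpha)\ge0$ for all $\alpha\in J$.*

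The case $\lambda=0$ is ordinary Hochschild homology.

For the modular twist, let $L^{w,w}=N\dot wN\cap B^-wB^-\subset G$ be the reduced double Bruhat cell. Let ${}^JW$ be the set of shortest representatives of $W_J\backslash W$.

**Theorem B.** *For every $J$ and $n$,*
$$HH_n^\theta(A_J)_0\cong\bigoplus_{w\in{}^JW}H^{2\ell(w)-n}(L^{w,w},\mathbb C).$$
*Every summand with $0\le n\le2\ell(w)$ is nonzero. In particular $\dim HH_2^\theta(A_J)\ge|W/W_J|-1$, and $HH_n^\theta(A_J)\ne0$ for all $n$ from $0$ to the real dimension of the flag manifold.*

**Theorem C.** *If $\mathfrak g$ has type $A_1,A_2,B_2,G_2$ or $B_3$, then $HH_\bullet^\theta(\mathbb C_q[G/T])$ is finite-dimensional. In every other type, $HH_n^\theta(\mathbb C_q[G/T])$ is infinite-dimensional for $n=0,1,2$.*

As I recall, an early abstract of [M1] announced infinite dimension in degree two whenever the rank exceeds one. The version cited here proves only the rank bound, which is also what [M2] records. Theorem C shows that the stronger assertion fails in exactly four types.

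### Origin of the methods

Section 2 adapts the adjoint-action reduction of Feng–Tsygan [FT] and Krähmer [K]. Section 3 is a form of the known dictionary between Yetter–Drinfeld modules and Harish-Chandra bimodules [Jo, VY]. Section 4 uses Soergel's functor [So], Bernstein's trace argument [Be] and Rouquier's complexes [Ro]. The relation between such complexes and weight filtrations is familiar from link homology [WW, GL].

## 2. Reduction to the tube category

Let $\pi:A\to H$ be restriction to $U_q(\mathfrak l_J)$. Here $H$ is the cosemisimple Hopf algebra of matrix coefficients of finite-dimensional $U_q(\mathfrak l_J)$-modules with weights in $\mathsf P$. We have
$$A_J=\{x:x_{(1)}\otimes\pi(x_{(2)})=x\otimes1\},\qquad\Delta A_J\subset A\otimes A_J.$$
By Müller–Schneider [MS], $A$ is flat over $A_J$ and $\ker\pi=A_J^+A$, where $A_J^+=A_J\cap\ker\varepsilon$.

An *anti-Yetter–Drinfeld (AYD) module* is a left $A$-module and right $A$-comodule $\mathcal X$ satisfying
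$$(y\cdot x)_{(0)}\otimes(y\cdot x)_{(1)}=y_{(2)}\cdot x_{(0)}\otimes y_{(3)}x_{(1)}S(y_{(1)}).\tag{2}$$
For a finite-dimensional $U$-module $V$, formula (2) makes the free module $A\otimes V$ an AYD module, and $\operatorname{Hom}_{\rm AYD}(A\otimes V,\mathcal X)=\operatorname{Hom}_U(V,\mathcal X)$. So these modules are projective generators.

The *tube category* $\mathcal T$ has the modules $V$ as objects, and morphisms
$$\mathcal T(V,V')=\operatorname{Hom}_{\rm AYD}(A\otimes V,A\otimes V')=\bigoplus_{X\text{ simple}}\operatorname{Hom}_U(V\otimes X,X\otimes V').$$
The second equality comes from the Peter–Weyl decomposition $A\otimes V'\cong\bigoplus_X X\otimes V'\otimes X^*$.

Explicitly, let $e_i$ be a basis of $X$ with weights $\epsilon_i$ and matrix coefficients $t^i_j$. Write $f(\mathbf v\otimes e_i)=\sum_je_j\otimes f_{ji}\mathbf v$. The corresponding morphism is $1\otimes\mathbf v\mapsto\sum t^i_j\otimes f_{ji}\mathbf v$. The composite of $f$ and $f'$ is represented by $(1\otimes f')(f\otimes1)$, with auxiliary module $X\otimes X'$. Put
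$$f^\lambda=\sum_iq^{(\lambda,\epsilon_i)}f_{ii}:V\to V'.$$
This map preserves weights, and $f\mapsto f^\lambda$ respects composition.

We define two modules over $\mathcal T$.

* The right module (contravariant functor) $\mathcal I$ has $\mathcal I(V)=(V_\mu)^*$, with $f$ acting by the transpose of $f^\lambda$.
* The left module $\mathcal F$ has $\mathcal F(V)=\mathcal T^L(\mathbb C,V)$, where $\mathcal T^L$ is the tube category of $H$. It carries a commuting action of $Z_L=\mathcal T^L(\mathbb C,\mathbb C)=\mathbb C[\mathsf P]^{W_J}$.

**Proposition 1.** $HH_n^\lambda(A_J)_\mu\cong\operatorname{Tor}^{\mathcal T}_n(\mathcal I,\mathcal F)$.

*Proof.* Make $A$ an AYD module $A_\lambda$, with coaction $\Delta$ and action $y\cdot x=\sigma_\lambda(y_{(2)})xS(y_{(1)})$. Its weight spaces $A_{\lambda,\mu}$ for $\triangleleft$ are AYD submodules. We have $\varepsilon(y\cdot x)=y(K_\lambda)\varepsilon(x)$, so composition with $\varepsilon$ identifies the functor $\operatorname{Hom}_U(-,A_{\lambda,\mu})$ with $\mathcal I$.

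For any AYD module $\mathcal X$, write the bar complex for $\operatorname{Tor}^{A_J}(\mathbb C,\mathcal X)$ as $\mathcal X\otimes A_J^{\otimes n}$. Its first face applies $\varepsilon$, and its last face lets the last factor act on $\mathcal X$. Using the diagonal left $A$-coaction on $\mathbf y\in A_J^{\otimes n}$, give it the right $H$-coaction
$$x\otimes\mathbf y\mapsto x_{(0)}\otimes\mathbf y_{(0)}\otimes\pi\big(x_{(1)}S(\mathbf y_{(-1)})\big).$$
All faces are colinear, by (2) and the identity $y_{(1)}\otimes\pi(y_{(2)})=y\otimes1$.

The bijection $x\otimes\mathbf y\mapsto x\mathbf y_{(-1)}\otimes\mathbf y_{(0)}$ identifies the Hochschild complex $C_\bullet(A_J,{}_{\sigma_\lambda}A)$ with the bar complex of $A_\lambda$. For the last face, this is the identity $y_{(2)}\cdot(xy_{(1)})=\sigma_\lambda(y)x$. The bijection takes the total weight to the weight of the first factor. It takes the $H$-coaction on the coefficients $A$ to the coaction above. Since taking $H$-coinvariants is exact,
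$$HH_n^\lambda(A_J)_\mu=\operatorname{Tor}_n^{A_J}(\mathbb C,A_{\lambda,\mu})^{\operatorname{co}H}.$$

Now resolve $A_{\lambda,\mu}$ by direct sums of modules $A\otimes V$. This gives a projective resolution of $\mathcal I$. The terms are flat over $A_J$, and
$$(\mathbb C\otimes_{A_J}(A\otimes V))^{\operatorname{co}H}=(H\otimes V)^{\operatorname{co}H}=\mathcal F(V).$$
So the same complex computes both sides. ∎

## 3. The action on category $\mathcal O$

### 3.1. Tube morphisms as natural transformations

Let $F\subset U$ be the locally finite part for the action $\operatorname{ad}(y)x=y_{(1)}xS(y_{(2)})$, and let $Z$ be the centre of $U$. Let $\bar M(c)$ be the Verma module of highest weight $c-\rho$, and let $\psi(c)$ be the scalar by which $\psi\in Z$ acts on it. We use the Harish-Chandra isomorphism and the theorems of Joseph–Letzter; see [Jo], and [VY] for numerical $q$.

* **(F1)** The map $\psi\mapsto\psi(\cdot)$ identifies $Z$ with the $W$-invariant linear combinations of the functions $q^{2(\nu,\cdot)}$, $\nu\in\mathsf P$.
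* **(F2)** $F=\bigoplus_\nu F_\nu$, over dominant $\nu\in\mathsf P$. Here $F_\nu=\operatorname{ad}(U)K_{2\nu}\cong X\otimes X^*$, where $X$ is simple of highest weight $\nu$.
* **(F3)** $F=\mathbb H\otimes Z$ for an ad-submodule $\mathbb H$ with $\dim\operatorname{Hom}_U(V,\mathbb H)=\dim V_0$.
* **(F4)** The annihilator in $F$ of a Verma module is generated by its intersection with $Z$.

Let $\mathcal N(V,V')$ be the space of elements of $\operatorname{Hom}(V,V')\otimes U$ that commute with $\Delta(U)$. They give natural transformations $V\otimes-\to V'\otimes-$, and $\mathcal N(V,V')=\operatorname{Hom}_U(V,V'\otimes F)$.

Let $\beta$ be the braiding defined by the universal R-matrix $\mathcal R=\sum r_1\otimes r_2$. It has the form $q^{(\cdot,\cdot)}(1+\cdots)$, where the omitted terms have $E$'s in the first leg and $F$'s in the second. Given $f:V\otimes X\to X\otimes V'$, define $\hat f\in\mathcal N(V,V')$ by applying the partial quantum trace $\operatorname{Tr}_X(K_{2\rho}\,\cdot)$ to
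$$V\otimes M\otimes X\xrightarrow{1\otimes\beta}V\otimes X\otimes M\xrightarrow{f\otimes1}X\otimes V'\otimes M\xrightarrow{\beta_{X,V'\otimes M}}V'\otimes M\otimes X.\tag{3}$$

**Lemma 2.** *The map $f\mapsto\hat f$ is an isomorphism of categories $\mathcal T\to\mathcal N$.*

*Proof.* For a composite $(1\otimes f')(f\otimes1)$, trace out $X'$ first. This produces $\hat f'$, which passes through the last braiding by naturality. Hence composition is preserved.

Let $X$ be simple of highest weight $\nu$. Then $\hat f=(1\otimes j)(\beta_{X,V'}f)$, where $j:\operatorname{End}X\to U$ is given by
$$j(x)=\sum\operatorname{Tr}_X(K_{2\rho}r_1xr_2')\,r_2r_1'=(\phi_x\otimes1)\big((\mathcal R_{21}\mathcal R)^{-1}\big),\qquad\phi_x(y)=\operatorname{Tr}_X(K_{2\rho}xS(y)).$$
Primes denote a second copy of $\mathcal R$, and we used $\mathcal R^{-1}=(S\otimes1)\mathcal R=(1\otimes S^{-1})\mathcal R$.

Since $(\mathcal R_{21}\mathcal R)^{-1}$ commutes with $\Delta(U)$, the image of $j$ is ad-stable. The projection onto the highest weight line is sent to $q^{(2\rho,\nu)}K_{2\nu}$. By (F2) and dimension, $j$ is a bijection onto $F_\nu$. So $f\mapsto\hat f$ embeds $\operatorname{Hom}_U(V\otimes X,X\otimes V')$ in $\operatorname{Hom}_U(V,V'\otimes F_\nu)$, and these spaces have equal dimension. ∎

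From now on we identify $\mathcal T$ with $\mathcal N$. The centre $Z$ acts on $\mathcal T$ in two ways: the *inner* action, through $M$, and the *outer* action, through $V\otimes M$. By (F3), $\mathcal T(V,V')$ is free for the inner action, of rank $\sum_\nu\dim V_\nu\dim V'_\nu$.

### 3.2. Deformed category $\mathcal O$

Let $R$ be the ring of formal power series in $\tau\in\mathfrak a_{\mathbb C}$, with maximal ideal $\mathfrak m$. Let $\mathcal O$ be the category of finitely generated $U\otimes R$-modules $M=\bigoplus_{\nu\in\mathfrak a}M_\nu$, with weights bounded above, on which $K_\gamma$ acts on $M_\nu$ by $q^{(\gamma,\nu+\tau)}$. Let $M(c)$ and $M^\vee(c)$ be its Verma and dual Verma modules of highest weight $c-\rho$. Put
$$\kappa_c(M)=\Big(M\Big/\sum_iF_iM\Big)_{c-\rho}.$$

We use the following standard facts. See [VY] for quantum Verma modules. The deformation formalism is that of [So, Fi], which needs only the triangular decomposition and (F1).

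* **(O1)** $\operatorname{Hom}(M,M^\vee(c))=\operatorname{Hom}_R(\kappa_cM,R)$, and $\operatorname{Ext}^{>0}(M(c'),M^\vee(c))=0$.
* **(O2)** $V\otimes M(c)$ has a Verma flag in which $M(c+\nu)$ occurs $\dim V_\nu$ times. Verma flags pass to direct summands, and can be ordered with higher weights as submodules. The dual statements hold for $M^\vee$. Over $\operatorname{Frac}R$, Verma flags split.
* **(O3)** $\mathcal O$ is the direct sum of subcategories $\mathcal O_\zeta$, indexed by the central characters $\zeta\in\mathfrak a/W$. The completion $\hat Z_\zeta$ acts on $\mathcal O_\zeta$. The map $\psi\mapsto\psi(\zeta+\tau)$ identifies it with $R^{W_\zeta}$, and $\varphi\in R^{W_\zeta}$ then acts on $M(w\zeta)$ by $w\varphi$.
* **(O4)** If $\zeta$ is antidominant for its integral root system, then $\bar M(\zeta)$ is simple, so $M(\zeta)\cong M^\vee(\zeta)$. This simple module has a projective cover in $\mathcal O$. It occurs once in $\bar M(w\zeta)$ if $w\zeta-\zeta\in\mathsf Q$, and does not occur otherwise.

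In (O3) it matters that weights are real: $c\mapsto q^{2c}$ is injective on $\mathfrak a$. In (O4), Verma's embedding theorem gives multiplicity at least one, and the polynomial growth of Kostant's partition function excludes multiplicity two.

Tensoring with a highest weight vector identifies $V_{c-c'}\otimes R$ with $\kappa_c(V\otimes M(c'))$. Under this identification,
$$f\in\mathcal T(V,V')\quad\text{acts on}\quad\kappa_c(-\otimes M(c'))\quad\text{by}\quad f^{\,c+c'+2\tau}.\tag{4}$$
Indeed, the first braiding in (3) meets a highest weight vector, and the second is taken modulo the images of the $F_i$. So only their Cartan factors survive. Together with $K_{2\rho}$, they multiply $f_{ii}$ by $q$ to the power
$$\big((c'-\rho+\tau)+(c-\rho+\tau)+2\rho,\ \epsilon_i\big).$$

In particular, the right $\mathcal T$-module
$$\hat{\mathcal I}(V)=\operatorname{Hom}_{\mathcal O}(V\otimes M(b),M^\vee(a))$$
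takes values in free $R$-modules, and $\mathcal I=\hat{\mathcal I}/\mathfrak m\hat{\mathcal I}$.

Let $\mathcal T_\zeta$ be the idempotent completion of $\mathcal T\otimes_Z\hat Z_\zeta$, formed with the inner action. Its objects define exact functors on $\mathcal O_\zeta$. Its morphism spaces are finite over $\hat Z_\zeta$, so every object splits according to the outer central character. Transformations in $\mathcal N$ can be tensored with identities on either side. Hence these summands, and the morphisms between them, can be composed as functors. Evaluation and coevaluation give left and right adjoints within the categories $\mathcal T_\zeta$.

**Lemma 3.**

1. *If $\eta$ is regular and antidominant, then $\mathcal T_\eta(\Psi,\Psi')=\operatorname{Hom}_{\mathcal O}(\Psi M(\eta),\Psi'M(\eta))$ for all objects $\Psi,\Psi'$.*
2. *Suppose $(c,\alpha)\ge0$ for all $\alpha\in J$. Then $f\mapsto f^{2(c+\tau)}$ is injective on $\mathcal F(V)$, and induces an isomorphism of $\mathcal T$-modules*
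$$\mathcal F(V)\otimes_{Z_L}R\ \cong\ \mathcal F_c(V):=\kappa_c(V\otimes M(c)).$$

*Proof.* (1) It suffices to treat the objects $V,V'$. Both sides are free of the same rank over $R=\hat Z_\eta$, by (F3), (O1), (O2) and (O4). The natural map is injective modulo $\mathfrak m$ by (F4). Nakayama's lemma applies.

(2) Compatibility with $\mathcal T$ follows from (4). Suppose first that $J=\Pi$, allowing $\mathfrak g$ to be semisimple. Both sides are free of rank $\dim V_0$. Modulo $\mathfrak m$, the map factors as
$$\mathcal T(\mathbb C,V)\otimes_Z\mathbb C\to\operatorname{Hom}_U(\bar M(c),V\otimes\bar M(c))\to\kappa_c(V\otimes\bar M(c)).$$
The first arrow is injective by (F4). The second is bijective: $c-\rho$ is a maximal weight in $\mathcal O_c$, so both spaces equal the $(c-\rho)$-weight space of the $\mathcal O_c$-component of $V\otimes\bar M(c)$. Nakayama's lemma gives the isomorphism. Injectivity on $\mathcal F(V)$ follows from freeness over $Z$.

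For general $J$, write $\mathfrak a=\mathfrak a'\oplus\mathfrak a''$ orthogonally, with $\mathfrak a'$ spanned by $J$. Let $\mathsf P',\mathsf P''$ be the projections of $\mathsf P$. Allow the auxiliary modules $X$ to have weights in $\mathsf P'\oplus\mathsf P''=\mathsf P+\mathsf P''$. This replaces $\mathcal F(V)$ and $Z_L$ by their free base changes along $\mathbb C[\mathsf P\cap\mathfrak a'']\subset\mathbb C[\mathsf P'']$, so it leaves $\mathcal F(V)\otimes_{Z_L}R$ unchanged. The enlarged spaces are the tensor products of $\mathbb C[\mathsf P'']$ with the corresponding spaces for $[\mathfrak l_J,\mathfrak l_J]$ and its module $\bigoplus_{\nu\in\mathfrak a'}V_\nu$. The first case now applies. ∎

**Corollary 4.** *If $b\notin Wa$, then $HH^\lambda_\bullet(A_J)_\mu=0$. Otherwise, with $c$ as in Theorem A,*
$$\dim HH^\lambda_n(A_J)_\mu=\sum_c|W_J\cap W_c|^{-1}\dim\operatorname{Tor}_n^{\mathcal T_\xi}(\mathcal I,\mathcal F_c).$$

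*Proof.* By Lemma 3(2), the inner and outer actions on $\mathcal F$ both equal the action through $Z\subset Z_L$. On $\mathcal I$ they are given by $\psi(b)$ and $\psi(a)$. So $\psi(a)-\psi(b)$ kills $\operatorname{Tor}^{\mathcal T}(\mathcal I,\mathcal F)$ for every $\psi\in Z$. This proves the vanishing.

If $b\in Wa$, these Tor groups are killed by the maximal ideal of $\xi$, so the flat base change $Z\to\hat Z_\xi$ does not alter them. We have
$$Z_L\otimes_Z\hat Z_\xi=\prod_cR^{W_J\cap W_c},$$
and $R$ is free of rank $|W_J\cap W_c|$ over the factor indexed by $c$. By Lemma 3(2), $\mathcal F_c$ is the sum of that many copies of the corresponding summand of $\mathcal F\otimes_Z\hat Z_\xi$. ∎

## 4. A finite resolution

Assume $b\in Wa$, and choose a regular antidominant $\eta\in\xi+\mathsf P$. For antidominant $\zeta\in\xi+\mathsf P$, let $V$ be the simple module with extremal weight $\eta-\zeta$. Tensoring with $V$ or $V^*$ and projecting gives biadjoint translation functors
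$$\mathrm{out}_\zeta:\mathcal O_\zeta\to\mathcal O_\eta,\qquad\mathrm{on}_\zeta:\mathcal O_\eta\to\mathcal O_\zeta.$$

The usual weight calculation [Ja] gives, for all $w\in W$:

* $\mathrm{on}_\zeta M(w\eta)=M(w\zeta)$;
* $\mathrm{out}_\zeta M(w\zeta)$ has Verma factors $M(wx\eta)$, once for each $x\in W_\zeta$.

The same holds for dual Verma modules. These statements follow from (O2), because for $x\in W'$ we have $|x\eta-\zeta|\ge|\eta-\zeta|$, with equality exactly when $x\in W_\zeta$.

For each simple reflection $s=s_\alpha$ of $W'$, choose such a $\zeta$ with $W_\zeta=\{1,s\}$. This is possible because $(\mathsf P,\alpha^\vee)=\mathbb Z$. Put $\Theta_s=\mathrm{out}_\zeta\,\mathrm{on}_\zeta$. If $xs>x$ in $W'$, the flags give exact sequences
$$\begin{aligned}0&\to M(xs\eta)\to\Theta_sM(x\eta)\to M(x\eta)\to0,\\ 0&\to M^\vee(x\eta)\to\Theta_sM^\vee(x\eta)\to M^\vee(xs\eta)\to0.\end{aligned}\tag{5}$$
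We may take the surjection in the first line to be the counit of adjunction, and the injection in the second to be the unit. Indeed, the counit and unit generate the relevant Hom spaces, which are free of rank one over $R$, and the maps in (5) are nonzero modulo $\mathfrak m$.

Choose reduced expressions $v^{-1}=s_1\cdots s_k$ and $u=s_{k+1}\cdots s_m$ in $W'$. Let $C_i=[\mathrm{Id}\to\Theta_{s_i}]$, in homological degrees $1,0$, with a unit of adjunction as differential. Define a complex in $\mathcal T_\xi$ by
$$\Xi_\bullet=\mathrm{on}_\xi\,C_m\cdots C_1\,\mathrm{out}_\xi.$$
For $0\le i\le m$, let $R_i$ be a copy of $R=\hat Z_\eta$, acting on $\Xi_\bullet$ through the centre immediately after $C_i\cdots C_1\mathrm{out}_\xi$ has been applied. Let $\mathfrak m_i$ be its maximal ideal.

**Proposition 5.** *The complex $\mathcal T_\xi(-,\Xi_\bullet)$ is a projective resolution of $\hat{\mathcal I}$. The action of $R_k$ lifts the action of $R$ on $\hat{\mathcal I}$.*

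*Proof.* Let $C_i^-=[\Theta_{s_i}\to\mathrm{Id}]$, in cohomological degrees $0,1$, with the counit as differential. Put
$$\Psi=\mathrm{on}_\xi\,C_m\cdots C_{k+1},\qquad\Psi'=\mathrm{on}_\xi\,C_1^-\cdots C_k^-.$$
By (5) and $M(\eta)\cong M^\vee(\eta)$, the complex $\Psi M(\eta)$ resolves $M^\vee(a)$ by modules with dual Verma flags. Likewise $\Psi'M(\eta)$ coresolves $M(b)$ by modules with Verma flags. By (O1), $\hat{\mathcal I}(V)$ is therefore resolved, naturally in $V\in\mathcal T$, by
$$\operatorname{Hom}_{\mathcal O}(V\otimes\Psi'M(\eta),\Psi M(\eta))=\mathcal T_\eta(V\otimes\Psi',\Psi)=\mathcal T_\xi(V,\Psi\Psi'^L).$$
The first equality is Lemma 3(1). In the second, $\Psi'^L=C_k\cdots C_1\mathrm{out}_\xi$ is the left adjoint of $\Psi'$; taking adjoints turns counits into units. Thus $\Psi\Psi'^L=\Xi_\bullet$. The ring $R$ acts through the inner action on $\Psi$, which is the action of $R_k$. ∎

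To evaluate this resolution, let $\mathbf P_\zeta$ be the projective cover of $\bar M(\zeta)$, and put $\mathbb V=\operatorname{Hom}(\mathbf P_\zeta,-)$ on $\mathcal O_\zeta$. This functor is exact. By (O4), $\mathbb VM(w\zeta)\cong R$ for $w\in W'$.

**Lemma 6.** *On modules with Verma flags there are natural isomorphisms, compatible with the central actions,*
$$\mathbb V\,\mathrm{on}_\zeta M\cong(\mathbb VM)|_{R^{W_\zeta}},\qquad\mathbb V\,\mathrm{out}_\zeta M\cong R\otimes_{R^{W_\zeta}}\mathbb VM.$$

*Proof.* The central actions of $R^{W_\zeta}$ before and after either translation agree. It suffices to check this over $\operatorname{Frac}R$, where it follows from (O2) and (O3).

The module $\mathrm{out}_\zeta\mathbf P_\zeta$ is projective. By adjunction, its Hom space to $\bar M(w\eta)$ has dimension $1$ for $w\in W'$ and $0$ otherwise. By (O4), $\bar M(\eta)$ is then its only simple quotient, with multiplicity one. Hence $\mathrm{out}_\zeta\mathbf P_\zeta=\mathbf P_\eta$, which gives the first formula.

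For the second formula it now suffices to prove that $\mathrm{on}_\zeta\mathrm{out}_\zeta M\cong R\otimes_{R^{W_\zeta}}M$. We follow [Be]. Put $D(c)=\prod_{\alpha>0}(q^{(c,\alpha)}-q^{-(c,\alpha)})$. For $\psi\in Z$, the partial quantum trace over $V$ of its action on $V\otimes M$ is a central element $\psi'$, and
$$D(c)\psi'(c)=\sum_\nu\dim V_\nu\;D(c+\nu)\,\psi(c+\nu).$$
For sufficiently dominant integral $c$, this follows by taking the quantum trace on the tensor product of $V$ with the simple module of highest weight $c-\rho$. It holds for all $c$ by Zariski density.

Let $\iota:M\to\mathrm{on}_\zeta\mathrm{out}_\zeta M$ and $e:\mathrm{on}_\zeta\mathrm{out}_\zeta M\to M$ be induced by coevaluation and evaluation. Let $\psi$ tend to $\varphi\in R=\hat Z_\eta$ at $\eta$, and to $0$ at the other central characters involved. The trace formula shows that $e\varphi\iota$ is multiplication by
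$$t(\varphi)=D(\zeta+\tau)^{-1}\sum_{x\in W_\zeta}\operatorname{sgn}(x)\,x\big(\varphi\cdot D(\eta+\tau)\big)\ \in R^{W_\zeta}.$$
Here $D(\eta+\tau)$ is a unit, and $D(\zeta+\tau)$ is an invariant unit times the product of the positive roots orthogonal to $\zeta$. So, up to these units, $t$ is the top Demazure operator of $W_\zeta$. The pairing $t(\varphi\varphi')$ on $R$ is therefore perfect over $R^{W_\zeta}$ [De].

Dual bases now give a left inverse to the map
$$R\otimes_{R^{W_\zeta}}M\to\mathrm{on}_\zeta\mathrm{out}_\zeta M,\qquad\varphi\otimes x\mapsto\varphi\,\iota(x).$$
Corresponding weight spaces are free of the same finite rank, so this map is an isomorphism. ∎

## 5. Proof of Theorem A

By Corollary 4, it remains to prove that
$$\dim\operatorname{Tor}_n^{\mathcal T_\xi}(\mathcal I,\mathcal F_c)=h_n(Y_z)\qquad\text{for }c=yz\xi.\tag{6}$$
Conjugating $\xi$, $\eta$, the wall weights and $W'$ by $y$ preserves antidominance and does not change the translation functors. So we may assume $y=1$.

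Put $\mathsf K_\bullet=\kappa_c(\Xi_\bullet M(c))$. By Proposition 5, the Koszul complex of $\mathfrak m_k$ on $\mathcal T_\xi(-,\Xi_\bullet)$ is a projective resolution of $\mathcal I$. So the Tor groups in (6) are the homology of the Koszul complex of $\mathfrak m_k$ on $\mathsf K_\bullet$.

**Step 1: the dual complex.** The complex $\Xi_\bullet M(c)$ is a cube of modules $M_I$, for $I\subset\{1,\dots,m\}$. The module $M_I$ lies in degree $|I|$, and is obtained by choosing $\mathrm{Id}$ in $C_i$ for $i\in I$. Put
$$\mathcal B=R_m\otimes_{R^{s_m}}\cdots\otimes_{R^{s_1}}R_0\otimes_{R^{W_\xi}}R,$$
where $\varphi\in R^{W_\xi}$ acts on the last factor, the base ring, by $z\varphi$. Let $\mathcal B_I$ be the quotient ring in which $R_i$ is identified with $R_{i-1}$ for $i\in I$.

By Lemma 6, $\mathbb VM_I$ is free of rank one over $\mathcal B_I$. So is $\mathbb DM_I:=\operatorname{Hom}_R(\mathbb VM_I,R)$, because $\mathcal B_I$ is an iterated Frobenius extension of $R$.

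A unit $M\to\Theta_sM$ becomes split injective after translation to the wall, by the triangle identity. By Lemma 6, all edges of the cube $\mathbb VM_I$ are therefore split injective over $R$. So the edges of the cube $\mathbb DM_I$ are $\mathcal B$-linear surjections. Choosing a generator of $\mathbb DM_\emptyset$ identifies this cube with the cube of quotient maps between the rings $\mathcal B_I$.

Totally order $W'/W_\xi$ so as to refine the dominance order on the weights $z'\xi$. This order refines the Bruhat order. Let $\Gamma_{\le z}\mathcal B_I$ consist of the elements that, over $\operatorname{Frac}R$, lie in the sum of the eigenspaces of $R_m^{W_\xi}$ for the characters $\varphi\mapsto z'\varphi$ with $z'\le z$. Define $\Gamma_{<z}\mathcal B_I$ similarly.

The module $M_I$ has canonical quotients $M_I^{\le z}$ and $M_I^{<z}$, which collect the Verma factors in the indicated ranges. The kernel of $M_I^{\le z}\to M_I^{<z}$ is $M(c)\otimes_R\kappa_cM_I$. The functor $\mathbb D$ is exact on modules with Verma flags and has free values. Hence $\mathbb DM_I^{\le z}=\Gamma_{\le z}\mathcal B_I$, and likewise for $<z$. We obtain
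$$\operatorname{Hom}_R(\mathsf K_n,R)=\bigoplus_{|I|=n}\mathcal G_I,\qquad\mathcal G_I=\Gamma_{\le z}\mathcal B_I/\Gamma_{<z}\mathcal B_I.$$

The invariants $R^{W'}$ act in the same way through $R$ and through $R_k$. So $\mathsf K_n$ and $\mathcal G_I$, being finite free over $R$, are finite free over $R^{W'}$. They are thus maximal Cohen–Macaulay over the regular local ring $R_k$, hence free over it. In particular, the Koszul complex may be replaced by $\mathsf K_\bullet/\mathfrak m_k\mathsf K_\bullet$.

Both $R$ and $R_k$ are Frobenius extensions of $R^{W'}$. Therefore, as complexes of $R_k$-modules,
$$\operatorname{Hom}_R(\mathsf K_\bullet,R)\cong\operatorname{Hom}_{R^{W'}}(\mathsf K_\bullet,R^{W'})\cong\operatorname{Hom}_{R_k}(\mathsf K_\bullet,R_k).$$
It follows that
$$\operatorname{Tor}_n^{\mathcal T_\xi}(\mathcal I,\mathcal F_c)^*\cong H^n\Big(\bigoplus_{|I|=\bullet}\mathcal G_I/\mathfrak m_k\mathcal G_I\Big).\tag{7}$$

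**Step 2: Bott–Samelson varieties.** Let $\Sigma$ be the variety of tuples $(x_0,\dots,x_m)\in(G'/B)^{m+1}$ such that $x_0\in zP/B$ and each pair $(x_{i-1},x_i)$ has relative position $1$ or $s_i$. Let $\Sigma_I\subset\Sigma$ be defined by $x_{i-1}=x_i$ for $i\in I$.

Each $\Sigma_I$ is an iterated $\mathbb P^1$-bundle over $zP/B$. Its completed $T$-equivariant cohomology is $\mathcal B_I$, with $R_i$ generated by the Chern classes of the flag $x_i$. The restriction maps are the quotient maps.

Let $p:\Sigma_I\to G'/P$ send a tuple to the image of $x_m$. Choose a generic cocharacter whose attracting cells on $G'/P$ are the $B^-$-orbits. The preimage of each orbit is then a union of Białynicki-Birula cells of $\Sigma_I$, so it is paved by affine spaces. Its compactly supported equivariant cohomology is therefore free, even and pure. The long exact sequences for unions of these preimages break into short exact sequences.

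The set $\Omega=\bigcup_{z'\le z}B^-z'P/P$ is open. Thus $H_{T,c}(p^{-1}\Omega)$ is a submodule of $H_T(\Sigma_I)$ with free quotient. By the localization theorem, its completion is $\Gamma_{\le z}\mathcal B_I$. The same holds for $<z$. Hence $\mathcal G_I$ is the completion of $H_{T,c}(\Sigma_I^z)$, where
$$\Sigma_I^z=p^{-1}(B^-zP/P).$$

Let $\widetilde\Sigma_I^z\to\Sigma_I^z$ be the $B$-torsor of elements $g\in G'$ with $gB=x_k$. The torus $T$ acts freely on it from the left; put $\bar Y_I=T\backslash\widetilde\Sigma_I^z$. Write $r=\dim T$ and $d=\dim N$.

By Step 1, the $r$ Chern classes of this torsor form a regular sequence on $H_{T,c}(\Sigma^z_I)$. The Gysin sequences therefore give
$$H_c^{j+2d}(\bar Y_I)=H_{T,c}^{j+2d+r}(\widetilde\Sigma_I^z)=(\mathcal G_I/\mathfrak m_k\mathcal G_I)^j(-d),$$
compatibly with restriction. Here the superscript $j$ is the cohomological degree and $(-d)$ is a Tate twist. In particular, $H^j_c(\bar Y_I)$ is pure of weight $j$ for every $j$.

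**Step 3: the weight spectral sequence.** On the complement of $\bigcup_i\bar Y_{\{i\}}$ in $\bar Y_\emptyset$, consecutive flags are distinct. Since both words are reduced, a point of this complement amounts to the data
$$Tg,\qquad g^{-1}x_m\in BuB/B,\qquad g^{-1}x_0\in BvB/B,$$
subject to the conditions on $x_m$ and $x_0$. These two Schubert cells map isomorphically to their images in $G'/P$, because $u$ and $v$ are shortest in their cosets. So the complement is $Y_z$.

We thus have a spectral sequence of mixed Hodge structures
$$E_1^{n,j}=\bigoplus_{|I|=n}H_c^j(\bar Y_I)\ \Longrightarrow\ H_c^{n+j}(Y_z).$$
By purity it degenerates at $E_2$, with $E_2^{n,j}=\operatorname{Gr}_jH_c^{n+j}(Y_z)$. By Step 2, its first page is the complex in (7). This proves (6), and with it Theorem A. ∎

## 6. Proof of Theorem B

Take $\lambda=2\rho$ and $\mu=0$. Then $a=b=\rho$, $\xi=-\rho$, $G'=G$, $P=B$ and $u=v=w_0$. The weights $c$ in Theorem A are the $w\rho$ with $w\in{}^JW$, and $z(w\rho)=ww_0$.

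For a point of $Y_{ww_0}$, write $x'=n'\dot w_0B$ with $n'\in N$, and replace $(g,x)$ by $(gn',n'^{-1}x)$. The condition on $x'$ becomes $Tg=T\dot wn^-$ for a unique $n^-\in N^-$. Writing $x=n^+\dot w_0B$, the other condition becomes $\dot wn^-n^+\in B^-wB^-$.

Multiplication gives an isomorphism $(N^-\cap wN^-w^{-1})\times N\dot wN\cong\dot wN^-N$. Hence
$$Y_{ww_0}\cong N\times(N^-\cap wN^-w^{-1})\times L^{w,w},$$
and Theorem A gives
$$\dim HH_n^\theta(A_J)_0=\sum_{w\in{}^JW}h_n(L^{w,w}).\tag{8}$$

The *braid variety* of a positive word is the variety of chains of flags from $B$ to $w_0B$ whose successive relative positions are the letters of the word. Up to isomorphism it depends only on the positive braid. We use the curious Lefschetz theorem of Galashin, Lam and Sherman-Bennett [GLS], which builds on [LS]:

> A nonempty braid variety of dimension $2d$ is smooth and has mixed Tate cohomology. There is a class $\gamma\in H^2$ of Hodge type $(2,2)$ such that, for $p\le d$, multiplication by $\gamma^{d-p}$ is an isomorphism $\operatorname{Gr}_{2p}H^i\to\operatorname{Gr}_{4d-2p}H^{i+2d-2p}$.

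The map $g\mapsto(gB,g\dot w_0B)$ identifies $L^{w,w}\cong(BwB\cap B^-wB^-)/T$ with the braid variety of
$$w\cdot w_0\cdot(w_0w^{-1}w_0)=w\cdot w^{-1}\cdot w_0,$$
where the dots denote products in the braid monoid. Its dimension is $2d$ with $d=\ell(w)$. By (1) and the Lefschetz symmetry,
$$h_n(L^{w,w})=\sum_p\dim\operatorname{Gr}_{2p}H^{2p-n}=\sum_p\dim\operatorname{Gr}_{4d-2p}H^{2d-n}=\dim H^{2d-n}(L^{w,w}).$$
With (8), this gives the stated isomorphism.

The classes $\gamma^j$, $0\le j\le d$, are nonzero, which covers the even degrees. For the odd degrees, let $w\ne1$. The word $w\cdot w^{-1}\cdot w_0$ presents $L^{w,w}$ as a principal open subset of $\mathbb A^{2d}$: the chains of type $w\cdot w^{-1}$ starting at $B$ and ending in $B^-B/B$. This subset is proper, because $\gamma\ne0$. So there is a nonzero class $\delta\in H^1$ of weight $2$. The classes $\gamma^j\delta$, $0\le j<d$, are then nonzero by the Lefschetz theorem. ∎

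**Example: quantum projective space.** For $\mathbb{CP}^r$, the set ${}^JW$ consists of the elements $w=s_1\cdots s_k$ with $0\le k\le r$. Parametrize chains of type $s_1\cdots s_ks_k\cdots s_1$ by products of blocks $\left(\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right)$, with parameters $x_1,\dots,x_k,y_k,\dots,y_1$. The leading principal minors satisfy $d_j=x_jy_j-d_{j+1}$ and $d_{k+1}=1$. Rescaling $x_j$ by $d_{j+1}$ gives $L^{w,w}\cong\{xy\ne1\}^k$. Therefore
$$\sum_n\dim HH_n^\theta(\mathbb C_q[\mathbb{CP}^r])_0\;t^n=\sum_{k=0}^r(1+t+t^2)^k.$$
For $r=1$ this gives Hadfield's dimensions $2,1,1$.

**Remark.** For a generic twist on the standard sphere, Theorem A gives $HH_1=0$, whereas the arXiv version of [H] lists one class. That class is a boundary. In the notation used there, $b_3=A$ and $b_4=-\lambda^{-1}q^{-2}A$ give the additional relation $2y_2=y_1$. With the listed relations $y_2=y_1$ and $2y_1=y_0$, this forces $y_0=0$.

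## 7. Proof of Theorem C

By Theorem A, each weight contributes a finite-dimensional space to $HH^\theta_\bullet$. The weight $\mu=2a-2\rho$ can contribute only if
$$a+wa=2\rho\quad\text{for some }w\in W.\tag{9}$$

### The five finite types

Suppose (9) has two solutions for the same $w$. Then $\ker(1+w)$ is nonzero, and pairing (9) with this kernel shows that it is orthogonal to $\rho$.

In rank at most two, a nonzero $\ker(1+w)$ contains a root, so this is impossible. In type $B_3$, a nonzero $\ker(1+w)$ is the fixed space of a signed permutation. It therefore contains a nonzero vector with entries in $\{0,\pm1\}$. No such vector is orthogonal to $2\rho=(5,3,1)$.

So in these five types at most $|W|$ weights contribute, and $HH_\bullet^\theta$ is finite-dimensional.

### The remaining types

**Lemma 7.** *Suppose $b=wa$, and let $e=\dim\,(1-w)\mathfrak a^{W_a}$. Then $\dim HH^\lambda_n(A_\emptyset)_\mu\ge\binom en$.*

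*Proof.* We use the summand $c=\xi$ of Theorem A, for which $z=1$. The condition $gx'=P$ alone defines a smooth variety, isomorphic to $(T\backslash P)\times(BuP/P)\times(BvP/P)$. The variety $Y_1$ is open in it. It is nonempty, because every $P$-orbit in $G'/P$ meets $B^-P/P$.

Write $x=n_u\dot uP$ and $x'=n_v\dot vP$ in the usual unipotent coordinates on Schubert cells. Extend a character $\omega$ of $P$ to $N^-P$ by left $N^-$-invariance. Then
$$f_\omega(Tg,x,x')=\omega(gn_u\dot u)\big/\omega(gn_v\dot v)$$
is a well-defined invertible function on $Y_1$. Under the torus action $t(Tg,x,x')=(Tgt^{-1},tx,tx')$, its value is multiplied by the character $v\omega-u\omega$.

The characters of $P$ span $\mathfrak a^{W_\xi}$. Since $wu\in vW_\xi$, we have $(u-v)\mathfrak a^{W_\xi}=(1-w)\mathfrak a^{W_a}$. So we can choose $e$ functions $f_\omega$ with linearly independent weights.

They define a map $Y_1\to(\mathbb C^\times)^e$. Its composite with an orbit map $T\to Y_1$ is a translate of a surjective homomorphism of tori. Hence $H^n((\mathbb C^\times)^e)$ injects into $H^n(Y_1)$. This subspace is pure of weight $2n$, so (1) gives $h_n(Y_1)\ge\binom en$. ∎

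The Dynkin diagram of every remaining type contains a subdiagram of type $A_3$ or $C_3$. In standard coordinates, these two types have the following solutions of (9), for $s\in\mathbb Z$.

| Type | $2\rho$ | $a_s$ | $w(x)$ | $\mu_s=a_s-wa_s$ |
|---|---|---|---|---|
| $A_3$ | $(3,1,-1,-3)$ | $(s,\,3-s,\,-1-s,\,s-2)$ | $(x_2,x_4,x_1,x_3)$ | $(2s-3,\,5-2s,\,-1-2s,\,2s-1)$ |
| $C_3$ | $(6,4,2)$ | $(s,\,6-s,\,2-s)$ | $(x_2,-x_3,x_1)$ | $(2s-6,\,8-2s,\,2-2s)$ |

In both cases the $\mu_s$ are distinct elements of the root lattice, and together they span a plane. For larger $\mathfrak g$, add to $a_s$ the component of $\rho$ orthogonal to the subdiagram. This gives solutions of (9) with the same $w$ and the same $\mu_s$.

For all but finitely many $s$, the stabilizer of $a_s$ fixes the whole affine line through the points $a_{s'}$. For these $s$, the space $(1-w)\mathfrak a^{W_{a_s}}$ contains every $\mu_{s'}$, so $e\ge2$. By Lemma 7,
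$$HH_n^\theta(\mathbb C_q[G/T])_{\mu_s}\ne0\qquad(n=0,1,2)$$
for infinitely many $s$. ∎
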